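# Edge Singularities and Meson Masses in "Induced QCD" with a General Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large $N$ action of a homogeneous master field in "induced QCD" is reduced to a screening problem of plane electrostatics. For $D>1$ and any analytic potential, a stable master field is shown to have only half-integer edge exponents and interior zeros of even order. Every other singularity carries infinitely many unstable modes, however the solution is continued away from it. The $D>1$ edge series of Matytsin and Migdal with $\gamma>0$ is found not to be a saddle point at all. For stable solutions supported on one interval, a lower bound on the meson masses is derived which does not depend on the potential. In $D=2,3,4$ it leaves at most three mesons in a continuum limit.

## 1. Introduction.

The Kazakov–Migdal model [1] couples Hermitian $N\times N$ matrices $\Phi_x$ on the sites of a $D$-dimensional lattice of spacing $a$ to unitary matrices $g_{x\mu}$ on its links:

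$$
\mathcal Z=\int \mathcal D\Phi\,\mathcal Dg\,\exp\Big\{-N\sum_x {\rm tr}\Big[U(\Phi_x)-\sum_\mu \Phi_x\, g_{x\mu}\Phi_{x+\mu a}\,g^\dagger_{x\mu}\Big]\Big\}. \tag{1.1}
$$

At large $N$ it is described by a homogeneous eigenvalue density $\rho$, the master field [2]. In terms of

$$
G_\pm(x)=\frac{U'(x)}{2D}+\kappa H\rho(x)\pm i\pi\rho(x),\qquad \kappa=\frac{D-1}{D},\qquad H\rho(x)=\mathcal P\!\!\int\frac{\rho(y)\,dy}{x-y}, \tag{1.2}
$$

the saddle point condition leads to the functional equation $G_+(G_-(x))=x$ [3,4].

Hopes for a nontrivial continuum limit have rested on local solutions $\rho\propto|x|^{1+\gamma}$ with a $D$-dependent exponent. Migdal [2] found $\cos\pi\gamma=D/(3D-2)$ at an interior zero. Boulatov [4] found $\cos\pi\gamma=D$ or $\cos\pi\gamma=D/(2D-1)$ at an edge. Only the second branch exists for $D>1$, and he suspected that it was unphysical.

Matytsin and Migdal [5] extended Boulatov's solution to a universal series, summed it near $D=1$, and found tachyons in its spectrum. They pointed out that their analysis was local, so that the unknown global boundary conditions might remove the unstable modes. They also left open the spectrum of Migdal's solution.

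Global information is available in special cases. The quadratic potential was solved by Gross [6], and its spectrum by Aoki and Gocksch [7]. A logarithmic potential and the limit of large $D$ reduce to one-matrix models [8]. Zarembo [9] showed that the naive continuum limit around $U=D\Phi^2$ is tachyonic for $D>1$. The large $N$ variational problem was established rigorously in [10], without a classification of its singularities.

Here we treat a general potential without a scaling ansatz. In section 2 we express the action through a plane domain, the droplet, which screens the charge $\rho$. In section 3 we show that stability at $D>1$ forces the eigenvalues to lie strictly inside the droplet, and we deduce the complete list of singularities. This closes the loophole of [5] and also excludes Migdal's solution. In section 4 we show that the branch $\cos\pi\gamma=D/(2D-1)$ does not even satisfy the saddle point condition. In sections 5 and 6 we derive the wave equation in the droplet and obtain, for any stable solution supported on one interval,

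$$
\cosh(am_n)>\frac12\Big(\frac{3D-1}{D+1}\Big)^{n}-2(D-1), \tag{1.3}
$$

where $m_1\le m_2\le\dots$ are the meson masses.

Droplets and their Schwarz functions are familiar from normal matrix models [11]. Their relation to the screening of external charges is developed in [12]. We borrow these ideas and apply them to the Itzykson–Zuber integral.

## 2. The Master Field as a Screening Problem.

Throughout, $\rho$ is a square integrable probability density with compact support on the real axis of the plane $z=x+iy$. For charges $\mu,\mu'$ and functions $h$ in the plane we write

$$
P_\mu(z)=-\int\log|z-\zeta|\,d\mu(\zeta),\qquad E(\mu,\mu')=\int P_\mu\,d\mu',\qquad \|h\|^2=\frac1{2\pi}\int|\nabla h|^2dA,
$$

and $E(\mu)=E(\mu,\mu)$. If $\eta$ has zero total charge, then $\int h\,d\eta=\langle h,P_\eta\rangle$ and $E(\eta)=\|P_\eta\|^2$.

We use the following results on partial balayage [13]. There is a bounded open set $B$ of area $\pi$ such that, with $\nu=dA/\pi$ on $B$, the continuous function

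$$
u=P_\rho-P_\nu
$$

is positive in $B$ and zero outside. The set $B$ is a union of discs centred on the real axis. Thus

$$
B=\{|y|<w(x)\} \tag{2.1}
$$

with $w$ continuous. Moreover, $\partial_yu>0$ in the lower half $B^-$ of $B$.

We call $B$ the droplet. Each of its components meets the support of $\rho$, since otherwise $u$ would be subharmonic there with zero boundary values.

Let $I(X,Y)=\int dg\,e^{N{\rm tr}XgYg^\dagger}$, with normalized Haar measure.

*If the eigenvalues $x_i$ of $X$ stay in an interval $[-R,R]$ and their distribution tends to $\rho$, then*

$$
\lim_{N\to\infty}\frac{\log I(X,X)}{N^2}=\int x^2\rho\,dx+E(\rho)-A[\rho]-\frac34,\qquad A[\rho]=E(\rho-\nu)=\|u\|^2. \tag{2.2}
$$

To prove this we start from $I(X,X)\propto\det(e^{Nx_ix_j})/\Delta^2(x)$ [14] and truncate the exponential. For real $c_i$,

$$
\sum_{i,j}c_ic_je^{Nx_ix_j}=\sum_{k\ge0}\frac{N^k}{k!}f_k^2,\qquad f_k=\sum_ic_ix_i^k .
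$$

Replace $x^k$ by its interpolating polynomial of degree less than $N$ at the points $x_i$. By Newton's formula, the absolute values of its coefficients sum to at most $\sum_j\binom kjR^{k-j}(1+R)^j=(1+2R)^k$. Hence $|f_k|\le(1+2R)^k\max_{l<N}|f_l|$.

Take $n=(T+1)N$ with a fixed integer $T\ge2e(1+2R)^2$. For $k\ge n$ the $k$-th term is at most $2^{-k}\max_{l<N}f_l^2$. Since $N^l/l!\ge1$ for $l<N$, the terms with $k\ge n$ sum to no more than those with $k<N$. Dropping them therefore changes the quadratic form by a factor of at most $2$, and the determinant by a factor of at most $2^N$.

The truncated determinant is, up to Gaussian factors, the $N$-point function of the $n\times n$ Ginibre ensemble [15]. Normalizing at $X=0$, we get $I(X,X)=e^{O(N)}Z(X)/Z(0)$, where

$$
Z(X)=\int|\Delta(\zeta)|^2\prod_{b=1}^{TN}\Big[e^{-N|\zeta_b|^2}\prod_{i=1}^N|x_i-\zeta_b|^2\,dA(\zeta_b)\Big].
$$

This is a plane Coulomb gas [16], so $-N^{-2}\log Z(X)$ tends to the minimum of

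$$
E(\mu)+2E(\mu,\rho)+\int|\zeta|^2d\mu \tag{2.3}
$$

over positive $\mu$ of mass $T$. The dependence of the external field on $N$ is harmless. For the upper bound on $Z$, cut off $\log|x_i-\zeta|$ from below, which makes the field converge uniformly, and remove the cutoff at the end. For the lower bound, use Jensen's inequality with the minimizer, whose density is bounded.

To find the minimizer, let $\lambda=dA/\pi$ on the disc $|\zeta|^2<T+1$, with $T$ so large that this disc contains $B$. For $\mu=\lambda-\nu$ the first variation of (2.3) is $(2P_\lambda+|\zeta|^2)+2u$. It is constant on the support of $\mu$ and no smaller elsewhere, so by convexity this $\mu$ is the minimizer. The minimum equals

$$
C_T+E(\nu)-2E(\nu,\rho)-\int x^2\rho\,dx,
$$

with $C_T$ independent of $\rho$. For $X=0$ the droplet is the unit disc, and the minimum is $C_T+\frac14-1$. This proves (2.2).

The action per site consists of $\int U\rho$, the Vandermonde term $E(\rho)$, and $-D$ times (2.2). In units of $N^2$, and up to a constant, it is

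$$
S[\rho]=\int\big(U-Dx^2\big)\rho\,dx-(D-1)E(\rho)+D\,A[\rho]. \tag{2.4}
$$

Its second variation involves the energy of a charge inside a grounded droplet,

$$
E_+(\eta)=\sup_{h\in C_c^\infty(B)}\Big(2\int h\eta\,dx-\|h\|^2\Big). \tag{2.5}
$$

This is the quadratic form of the Dirichlet Green function of $B$. It increases with $B$.

*If $\int\eta\,dx=0$ and $|\eta|\le C\rho$, then, as $\epsilon\downarrow0$,*

$$
A[\rho+\epsilon\eta]=A[\rho]+2\epsilon\int u\eta\,dx+\epsilon^2E_+(\eta)+o(\epsilon^2). \tag{2.6}
$$

Expansions of this type are known for obstacle problems [17]. We give a proof because the support may touch $\partial B$. For compactly supported $f\ge0$,

$$
2\int f\rho\,dx-\frac2\pi\int f\,dA-\|f\|^2=\|u\|^2-\|f-u\|^2-\frac2\pi\int_{B^c}f\,dA .
$$

Thus $A[\rho]$ is the maximum of the left side, attained at $f=u$. Applying this to $\rho+\epsilon\eta$ and writing $f=u+\epsilon h$ gives

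$$
\frac{A[\rho+\epsilon\eta]-A[\rho]-2\epsilon\int u\eta}{\epsilon^2}=\max_{u+\epsilon h\ge0}\Big(2\int h\eta-\|h\|^2-\frac2{\pi\epsilon}\int_{B^c}h\,dA\Big).
$$

Every $h\in C_c^\infty(B)$ is admissible for small $\epsilon$, so the lower limit is at least $E_+(\eta)$.

The maximizers $h_\epsilon$ are even in $y$ and nonnegative outside $B$. Comparison with $h=0$ shows that $\|h_\epsilon\|$ is bounded and $\int_{B^c}h_\epsilon\,dA=O(\epsilon)$. Any weak limit $h$ therefore vanishes almost everywhere outside $B$. By (2.1), the functions $h(x,|y|+\delta)$ have compact support in $B$, and they tend to $h$ in norm as $\delta\to0$. So the upper limit is at most $E_+(\eta)$, which proves (2.6).

The first variation of $S$ is now $W+2P_\rho$, where

$$
W=U-Dx^2-2DP_\nu .
$$

A *master field* is a solution of the saddle point equation

$$
2H\rho=W'\quad\text{almost everywhere on }\{\rho>0\}. \tag{2.7}
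$$

A *cut* is a maximal closed interval of positive length on which $\rho>0$ almost everywhere. For a neutral perturbation $\epsilon\eta$ on a cut, the first variation vanishes and $S$ changes by $\epsilon^2Q(\eta)+o(\epsilon^2)$, where

$$
Q(\eta)=D\,E_+(\eta)-(D-1)E(\eta). \tag{2.8}
$$

The potential $U$ does not appear in (2.8). We call $\rho$ *stable* if $Q\ge0$ on each cut. Every local minimum of the action is stable, and so is every marginal critical point. The perturbations $|\eta|\le C\rho$ are dense among neutral charges of finite energy on the cut, and $0\le E_+\le E$. We may therefore test $Q$ on any such charge.

## 3. The Singularities of a Stable Master Field.

There are two cases, according to whether a point of a cut lies inside the droplet.

*Let $x_*$ be a point of a cut, with $x_*\in B$ and $U$ analytic at $x_*$. Then near $x_*$ the master field has one of the forms*

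$$
\rho(x)=|x-x_*|^{k+1/2}\,r(x)\ \ \text{(at an edge)},\qquad \rho(x)=(x-x_*)^{2k}\,r(x)\ \ \text{(in the interior)}, \tag{3.1}
$$

*where $k\ge0$ is an integer and $r$ is analytic and positive.*

Indeed, $P_\nu+|z|^2/2$ is harmonic in $B$, so $W$ is analytic at $x_*$. Equation (2.7) is then locally that of a one-matrix model, and the usual argument applies [18]. Put

$$
Y(z)=\int\frac{\rho(x)\,dx}{z-x}-\frac12W'(z),\qquad Y(x\mp i0)=H\rho-\frac12W'\pm i\pi\rho .
$$

The boundary values of $Y^2$ are attained locally in $L^1$, and by (2.7) they are real. Hence $Y^2$ is analytic at $x_*$, and $\pi^2\rho^2=\max(-Y^2,0)$.

A zero of $Y^2$ of odd order gives the first form in (3.1). If the order is even, $Y^2$ is negative on both sides of $x_*$, and $i\pi\rho=Y(x-i0)$ is itself analytic. Positivity of $\rho$ then gives the second form.

*Let $D>1$. If a point of a cut does not lie in $B$, then $Q$ is negative definite on subspaces of arbitrarily large dimension.*

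After a translation and a reflection, we may take the point to be $0$ and the cut to contain $[0,\ell]$. By (2.1), $w(0)=0$, so the whole imaginary axis lies outside $B$. For charges on $(0,\ell)$ we can therefore compare with the grounded half-plane:

$$
E_+(\eta)\le\iint\log\Big|\frac{x+x'}{x-x'}\Big|\,\eta(x)\eta(x')\,dx\,dx'. \tag{3.2}
$$

Let $\alpha_j$ be the uniform unit charge on $[q^j\ell/2,\,q^j\ell]$, and take $\eta=\sum_{j=0}^Mc_j\alpha_j$ with $\sum c_j=0$. The form in (3.2) is positive and scale invariant. Hence $E_+(\eta)\le C(\sum|c_j|)^2$ uniformly in $q$.

On the other hand, $E(\alpha_i,\alpha_j)=\min(i,j)\log(1/q)+O(1)$ as $q\to0$. Thus

$$
Q(\eta)\le-(D-1)\log\frac1q\;\sum_{l=1}^M\Big(\sum_{j\ge l}c_j\Big)^2+C'\Big(\sum_j|c_j|\Big)^2 .
$$

For small $q$ this is negative definite on the $M$-dimensional space of neutral vectors $c$. Since $M$ is arbitrary, the statement follows. Since $\ell$ may also be taken arbitrarily small, no boundary condition elsewhere can remove these modes.

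Together the two statements give the classification.

*For $D>1$, every cut of a stable master field lies inside the droplet. If $U$ is analytic near the cut, then $\rho$ has the form (3.1) at each of its points. A master field with any other behaviour has infinitely many unstable modes.*

This excludes Migdal's interior exponent, Boulatov's edge exponent, and the $x\log x$ edge obtained in [5] for $\gamma<0$. It equally excludes singularities that are not of power type.

No entry of the list (3.1) can be removed. Take a one-cut solution of a one-matrix model with analytic potential $W$ and the desired singularity. Rescale it so that its support lies in $[-b,b]$ with $b\le1/10$. Since $P_\nu\le\frac12$ by rearrangement, $u\ge-\log(|z|+b)-\frac12>0$ for $|z|\le\frac12$. So $U=W+Dx^2+2DP_\nu$ is analytic near the cut, and (2.7) holds.

To check stability, put $\eta_n=\int x^n\eta\,dx$. A grounded disc of radius $R\ge b$ gives the energy $E(\eta)-\sum_{n\ge1}\eta_n^2/(nR^{2n})$. This is nonnegative for $R=b$ and at most $E_+$ for $R=\frac12$. Hence $E_+\ge(1-4b^2)E$, and the solution is stable once $4Db^2\le1$.

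The restriction on $D$ is also necessary. For $0<D\le1$ the form (2.8) is always nonnegative, which allows the $x^{4/3}$ Ising edge at $D=\frac12$ [4].

## 4. The Series Solution at $D>1$.

Let us relate the droplet to the functional equation. Off the real axis define

$$
G(z)=\bar z-\partial_xu+i\partial_yu=\bar z+\int\frac{\rho(x)\,dx}{z-x}-\int\frac{d\nu(\zeta)}{z-\zeta}. \tag{4.1}
$$

This function is holomorphic in $B$ away from the support, and it equals $\bar z$ outside $B$. It is the Schwarz function of the droplet. By (2.7), on the cuts

$$
G(x\mp i0)=G_\pm(x),
$$

and the functional equation expresses the identity $G(G(z))=z$ on $\partial B$.

However, (4.1) contains more information. It says that $G_+$ must be continued through $B^-$, where

$$
{\rm Im}\,G=|y|+\partial_yu>|y|. \tag{4.2}
$$

This selects one of Boulatov's two branches.

The ansatz of [4,5] places the left end of the support at $0$ and takes

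$$
G_+(x)=-s(x)+\beta\,(\kappa\cot\pi\gamma+i)\,x^{1+\gamma}+O(x^{1+\gamma+\delta}),\qquad x\downarrow0. \tag{4.3}
$$

Here $\beta,\gamma,\delta>0$, and $s(x)=x+O(x^2)$ is a real polynomial. The ratio of the real and imaginary parts of the singular term is fixed by (1.2), because the nonanalytic part of $\mathcal P\!\int_0 y^{1+\gamma}dy/(x-y)$ is $\pi\cot(\pi\gamma)\,x^{1+\gamma}$.

*If a master field for an analytic potential, stable or not, has the form (4.3) with $2\gamma$ not an integer, then $\cos\pi\gamma=D$.*

By the first statement of section 3, $0\notin B$. Every component of $B$ meets the support, so $B$ lies in the right half-plane. For real $p>3$, integrating $z^{p-1}$ against $\Delta u$ then gives

$$
\int z^{p-1}d\nu=\int x^{p-1}\rho\,dx. \tag{4.4}
$$

By (4.2) we can define $G^p$ in the lower half-plane with $0<\arg G<\pi$. The function $G^p-\bar z^p$ vanishes outside $B$, and in $B^-$ its $\bar z$-derivative is $-p\bar z^{p-1}$. Apply Stokes' theorem to it in the region $x<x_0$, $y<0$. Here $x_0>0$ is small and chosen so that $G(x_0-i0)$ exists and is nonzero. Taking the imaginary part and using (4.4), we obtain

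$$
\int_0^{x_0}\Big[\frac{G_+^p-G_-^p}{2i}-\pi p\,\rho\,x^{p-1}\Big]dx=\text{an entire function of }p. \tag{4.5}
$$

The right side collects the integrals along the line $x=x_0$ and over the region $x>x_0$. It is entire because the quantities raised to the power $p$ there are bounded away from $0$ and $\infty$.

Since $\arg G_+\to\pi$ as $x\to0$, the integrand in (4.5) equals

$$
s(x)^p\sin\pi p-p\beta\big(\kappa\cot\pi\gamma\,\sin\pi p+\cos\pi p+1\big)x^{p+\gamma}+O\big(x^{{\rm Re}\,p+\gamma+\delta'}\big)
$$

for some $\delta'>0$. Now continue in $p$. The first term can produce poles only at integers. The second produces a pole at $p=-1-\gamma$, whose residue must vanish. This gives $(1-\kappa)\cos\pi\gamma=1$, that is, $\cos\pi\gamma=D$.

The choice $\arg G_+\to-\pi$ would give $(1+\kappa)\cos\pi\gamma=1$ instead, which is the branch $\cos\pi\gamma=D/(2D-1)$. For a positive density it is forbidden by (4.2). Thus for $D>1$ and $\gamma>0$ the series of [5] solves the functional equation on the wrong sheet. No analytic potential has it as the expansion of a master field at the end of its support.

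## 5. The Wave Equation in the Droplet.

From now on $D>1$, $U$ is analytic, and $\rho$ is a stable master field whose support is a single cut. Interior zeros and multicritical edges are allowed. By section 3 the droplet is connected and contains the cut, and $G$ is continuous on the closure of $B^-$.

For unequal densities, Matytsin's formula [3,10] gives the limit of $N^{-2}\log I$ as

$$
\tfrac12\Big[\int x^2(\rho+\sigma)\,dx+E(\rho)+E(\sigma)\Big]-A[\rho,\sigma]+\text{const},
$$

$$
A[\rho,\sigma]=\min\ \frac12\int_0^1\!dt\int d\xi\,\Big(\rho_tv^2+\frac{\pi^2}3\rho_t^3\Big). \tag{5.1}
$$

The minimum is over flows with density $\rho_t(\xi)$ and velocity $v$ which carry $\rho$ to $\sigma$. As in [5], we obtain the wave equation by linearizing around the minimizing flow. In terms of the quantile function of $\rho_t$ the action is convex. Its Euler–Lagrange equation is the Hopf equation $\partial_t\varphi+\varphi\,\partial_\xi\varphi=0$ for $\varphi=v+i\pi\rho_t$.

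For $\sigma=\rho$ the solution can be read off from the droplet. For $0<t<\frac12$ put $F_t(z)=z+t(G(z)-z)$ on $B^-$. Its imaginary part equals $t\pi\rho\ge0$ on the real axis and $(1-2t)y<0$ on the curved boundary. By the maximum principle, the set $\{{\rm Im}\,F_t<0\}$ is connected and simply connected. On the rest of the boundary of this set $F_t$ is real, and by the Cauchy–Riemann equations it is strictly monotone.

By (4.2), each $z\in B^-$ satisfies ${\rm Im}\,F_t(z)=0$ for exactly one $t\in(0,\frac12)$. So $z\mapsto(\xi,t)=(F_t(z),t)$ is one-to-one. We set

$$
\varphi(\xi,t)=G(z)-z,\qquad z=\xi-t\varphi .
$$

This solves the Hopf equation by characteristics, with ${\rm Im}\,\varphi=\pi\rho$ at $t=0$. The real part of $\partial B^-$ outside the cut corresponds to the moving edges, where $\rho_t=0$. The curved boundary corresponds to $t=\frac12$, where $\varphi=\bar z-z$ and hence $v=0$. Reflection about $t=\frac12$ completes the flow.

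Now write $\delta\rho_t=\partial_\xi\psi$ and $\delta(\rho_tv)=-\partial_t\psi$, with $\psi=0$ at the moving edges. The quadratic term of (5.1) is

$$
\frac12\iint\frac{|\partial_t\psi+\varphi\,\partial_\xi\psi|^2}{\rho_t}\,d\xi\,dt . \tag{5.2}
$$

The Hopf equation makes $z$ a conformal coordinate for this form, as in [19]. Explicitly,

$$
(\partial_t+\varphi\partial_\xi)z=0,\qquad(\partial_t+\varphi\partial_\xi)\bar z=2\pi i\rho_t\,\partial_\xi\bar z,\qquad dA=\pi\rho_t|\partial_\xi z|^2\,d\xi\,dt .
$$

Each half of the time interval therefore contributes $\frac\pi2\int_{B^-}|\nabla\psi|^2dA$ to (5.2).

Let the densities at the ends of a link be perturbed by $\eta$ and $\eta'$. Splitting $\psi$ into its even and odd parts under $t\to1-t$, we find that the minimum of (5.2) is

$$
E_+\Big(\frac{\eta+\eta'}2\Big)+E_-\Big(\frac{\eta-\eta'}2\Big),\qquad E_\pm(\eta)=\pi\min\int_{B^-}|\nabla\psi|^2dA. \tag{5.3}
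$$

Here $\psi=\int_{-\infty}^x\eta$ on the real axis. On the curved boundary $\psi$ is free for $E_+$ and zero for $E_-$. In the first case $\pi\psi$ is the harmonic conjugate of the Green potential of $\eta$. So $E_+$ agrees with (2.5), which was obtained independently.

The energy $E(\eta)$ is the same minimum taken over the whole lower half-plane. Restricting its minimizer to $B^-$ gives a trial function for $E_+$. Extending the minimizer for $E_-$ by zero gives a trial function for $E$. Hence

$$
E_+\le E\le E_- . \tag{5.4}
$$

For a plane wave, the two terms in (5.3) acquire the weights $\cos^2(ap_\mu/2)$ and $\sin^2(ap_\mu/2)$. With $\Omega=\sum_\mu\cos ap_\mu$ (denoted $\Omega^2$ in [5]), the quadratic action is

$$
\frac{D+\Omega}2\,E_++\frac{D-\Omega}2\,E_--(D-1)E. \tag{5.5}
$$

The spectrum consists of the values $\Omega_1\le\Omega_2\le\dots$ at which (5.5) has a null vector. The masses are defined at zero spatial momentum by

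$$
\Omega_n=D-1+\cosh am_n. \tag{5.6}
$$

## 6. The Spectrum of a Stable Solution.

Map $B^-$ conformally onto a rectangle $0<\theta<\pi$, $0<\tau<L$, so that the cut goes to $\tau=0$ and the curved boundary to $\tau=L$. The modulus $L$ is positive because the cut lies inside $B$. If $\psi=\sum_{n\ge1}\psi_n\sin n\theta$ on the cut, separation of variables gives

$$
E_+=\frac{\pi^2}2\sum_nn\psi_n^2\tanh nL,\qquad E_-=\frac{\pi^2}2\sum_nn\psi_n^2\coth nL. \tag{6.1}
$$

The number $L$ determines the whole spectrum up to a bounded error.

*For every $n$,*

$$
|\Omega_n-\cosh2nL|\le D-1. \tag{6.2}
$$

Indeed, by (5.5) the $\Omega_n$ are the min-max values of the quotient

$$
D+\frac{2Q}{E_--E_+}=\frac{E_-+E_+}{E_--E_+}+(D-1)\,\frac{E_-+E_+-2E}{E_--E_+}.
$$

By (6.1) the first term on the right is diagonal, with eigenvalues $\cosh2nL$. By (5.4) the last fraction lies between $-1$ and $1$. The min-max principle gives (6.2). The left side also shows that $Q\ge0$ is exactly the condition $\Omega_1\ge D$ for the absence of tachyons.

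An infinite tower of light mesons would require $L\to0$. Stability prevents this.

*A stable master field satisfies*

$$
\tanh L\ge\frac{D-1}{2D}. \tag{6.3}
$$

We use the balancing lemma of Szegő, Weinstock and Hersch [20]. It states that a finite measure without atoms on the unit circle can be given zero centre of mass by a Möbius automorphism of the disc. Hence there is a conformal map $h$ of the lower half-plane onto the unit disc with $\int h\,d\theta=0$ on the cut.

Since $|h|=1$ on the cut, either its real or its imaginary part, say $h_1$, has $\int h_1^2\,d\theta\ge\pi/2$. Thus

$$
h_1=\sum_{n\ge1}c_n\cos n\theta,\qquad K\equiv\sum_nc_n^2\ge1 .
$$

The Dirichlet integral of $h_1$ over the half-plane equals the area of the unit disc. Its even extension to the plane therefore has $\|h_1\|=1$.

Take the neutral charge $\eta\,dx=h_1\,d\theta$, for which $\psi_n=c_n/n$. By the Cauchy–Schwarz inequality, and since $\tanh nL\le n\tanh L$,

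$$
E(\eta)\ge\Big(\int h_1\eta\,dx\Big)^2=\frac{\pi^2K^2}4,\qquad E_+(\eta)\le\frac{\pi^2K}2\tanh L .
$$

Stability means $E_+\ge\kappa E$. So $\tanh L\ge\kappa K/2\ge\kappa/2$, which is (6.3).

Equivalently, $e^{2L}\ge(3D-1)/(D+1)$. By (5.6) and (6.2), $\cosh am_n\ge\cosh2nL-2(D-1)$. Combining these two inequalities proves (1.3).

For $n=4$ and $D=2,3,4$, the bound (1.3) gives $\cosh am_4>1.85$, $4$ and $5.7$ respectively. In particular,

$$
m_4>\frac{1.2}{a}\qquad(D=2,3,4),
$$

whatever the potential. For any $D>1$, the number of mesons with $am$ below a given value is bounded independently of $U$.

As a check, consider the semicircle solution [6,7]. Its droplet is an ellipse with foci at the edges, and $E=\frac{\pi^2}2\sum n\psi_n^2$ is diagonal as well. Then (5.5) gives

$$
2\Omega_n=e^{2nL}+(2D-1)e^{-2nL}.
$$

This satisfies (6.2), and at $D=1$ it reduces to the oscillator spectrum $am_n=2nL$. Stability holds exactly when $\tanh L\ge\kappa$, so (6.3) is within a factor of two of the best possible bound.

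## 7. Conclusions.

The homogeneous action of "induced QCD" is governed by the droplet which screens the eigenvalues. A singularity beyond those of the one-matrix model can arise only where the eigenvalues touch the boundary of the droplet, and for $D>1$ such contact always produces infinitely many unstable modes. The $D>1$ edge series with $\gamma>0$ also fails at an earlier stage, since it lies on the wrong sheet of the functional equation.

For stable solutions with one cut, a single conformal modulus controls the meson spectrum, and stability keeps it away from zero. No tuning of the potential can then produce the infinite meson tower of large $N$ QCD. In two, three and four dimensions at most three mesons can keep a finite mass as $a\to0$.

These results concern real, homogeneous eigenvalue densities. They do not cover the critical points of the logarithmic model [8] at which the support leaves the real axis or meets a singularity of $U$. We have not extended the mass bound to several cuts, and we do not know whether the number three is optimal.
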